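\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{\bf Positive integers:}
\centerline{\bf an explicit series disproving W.M. Schmidt's conjecture}
\end{Large}
\vskip+1.0cm

\begin{small}
\centerline{\bf Abstract.}
We give a short elementary proof of N.G. Moshchevitin's theorem on linear forms in positive integers. Two explicit series define numbers $\alpha_1,\alpha_2$ such that $1,\alpha_1,\alpha_2$ are linearly independent over $\mathbb{Z}$ and
$\|m_1\alpha_1+m_2\alpha_2\|\ge 2^{-9}(\max(m_1,m_2))^{-\sigma}$, $\sigma=1.94696^+$, whenever the integers $m_1,m_2\ge 0$ are not both zero. The same argument gives D. Roy's theorem that the golden ratio is the optimal exponent in this problem.
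\end{small}
\vskip+1.0cm

\section{Introduction}

Write $\|\xi\|=\min_{h\in\mathbb{Z}}|\xi-h|$ and $\phi=\frac{1+\sqrt5}{2}$. The following theorem dates from 1976.

\vskip+0.4cm
{\bf Theorem A.} (W.M. Schmidt \cite{SCH})\,\,{\it
If $1,\alpha_1,\alpha_2$ are real numbers linearly independent over $\mathbb{Z}$, then the product
$$
\|m_1\alpha_1+m_2\alpha_2\|\cdot(\max(m_1,m_2))^\phi
$$
takes arbitrarily small values at positive integers $m_1,m_2$.}
\vskip+0.4cm

Schmidt conjectured in \cite{SCH1} that this remains true for every exponent below $2$. The conjecture was disproved by Moshchevitin. Denote by $\sigma=1.94696^+$ the largest real zero of $x^4-2x^2-4x+1$.

\vskip+0.4cm
{\bf Theorem B.} (N.G. Moshchevitin \cite{MO})\,\,{\it
For some real $\alpha_1,\alpha_2$ with $1,\alpha_1,\alpha_2$ linearly independent over $\mathbb{Z}$, the inequality
$$
\|m_1\alpha_1+m_2\alpha_2\|\ge 2^{-300}(\max(m_1,m_2))^{-\sigma}
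$$
holds for all integers $m_1,m_2\ge0$ with $\max(m_1,m_2)\ge 2^{200}$.}
\vskip+0.4cm

The purpose of this note is to give a simple proof of Theorem B. We obtain it in the following stronger form.

\vskip+0.4cm
{\bf Theorem 1.}\,\,{\it
Let $\psi:[1,\infty)\to[1,\infty)$ be non-decreasing and unbounded. Then there are real $\alpha_1,\alpha_2$ with $1,\alpha_1,\alpha_2$ linearly independent over $\mathbb{Z}$ such that
$$
\|m_1\alpha_1+m_2\alpha_2\|\ge\frac{1}{96\,\psi(M)M^\phi}
$$
for all integers $m_1,m_2\ge 0$ with $M=m_1+m_2\ge1$.}
\vskip+0.4cm

To deduce Theorem B, take $\psi(M)=M^{\sigma-\phi}$. Since $M\le2\max(m_1,m_2)$ and $96\cdot2^\sigma<2^9$, we get Theorem B with $2^{-9}$ in place of $2^{-300}$ and with $1$ in place of $2^{200}$.

\medskip
The exponent $\phi$ in Theorem 1 is not new. Apart from the explicit constant and range, Theorem 1 is due to Roy \cite{ROY}, and another proof was given by Champagne and Roy \cite{CR}. Both papers also contain finer results on angular constraints, which we do not consider. The proofs in \cite{MO,ROY} build a sequence of vectors in $\mathbb{Z}^3$ by induction, controlling their lengths, their directions and the primitivity of consecutive pairs, and they obtain $(\alpha_1,\alpha_2)$ from the limit of the planes spanned by these pairs. The proof in \cite{CR} rests on a general construction in parametric geometry of numbers.

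We borrow two ideas from \cite[Sections 3 and 4]{ROY}. One is to pass from a scale $Q$ to the scale $Q^\phi$ and then to an arbitrarily large scale. The other is to cover the last, long range by a convergent of a badly approximable number. Rapidly convergent series with interlaced terms are also a familiar source of singular vectors; see for example \cite{SCHL}. What appears to be new is that Roy's two ideas can be realized in a single series of positive rational numbers. The argument then becomes one-dimensional, and no angles, sublattices or limits of planes are needed. None of the results quoted above is used in the proof.

\section{The construction}

We need one property of the continued fractions $[0;N,1,1,\dots,1]$. It follows from the classical theory of convergents, and we include a proof in Section 6.

\vskip+0.4cm
{\bf Lemma 1.}\,\,{\it
For every integer $N\ge2$ there are reduced fractions $t=a/b$ with arbitrarily large $b$ such that

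\smallskip
{\rm (i)}\,\, $\frac1{N+1}\le t\le\frac1N$;

\smallskip
{\rm (ii)}\,\, $\|jt\|\ge\frac1{3j}$ for every integer $j$ with $N/2<j<b$.}
\vskip+0.4cm

Put $Q_0=b_0=1$. For $\nu=1,2,3,\dots$ apply Lemma 1 with
\begin{equation}\label{N}
N=N_\nu=\lceil 4Q_{\nu-1}^\phi\rceil
\end{equation}
to get a fraction $t_\nu=a_\nu/b_\nu$ with $b_\nu$ so large that
\begin{equation}\label{b}
\psi(b_\nu/2)\ge Q_{\nu-1}^3,
\end{equation}
and set
$$
Q_\nu=b_1b_2\cdots b_\nu,\qquad
\varepsilon_\nu=\frac{t_\nu}{Q_{\nu-1}}=\frac{a_\nu}{Q_\nu}.
$$
The numbers in Theorem 1 are
\begin{equation}\label{alpha}
\begin{aligned}
\alpha_1&=2\varepsilon_1+\varepsilon_2+2\varepsilon_3+\varepsilon_4+\cdots,\\
\alpha_2&=\varepsilon_1+2\varepsilon_2+\varepsilon_3+2\varepsilon_4+\cdots.
\end{aligned}
\end{equation}

By (i) and (\ref{N}) we have $0<t_{\nu+1}\le 1/(4b_\nu)$. Hence $b_{\nu+1}\ge4b_\nu$ for $\nu\ge0$, and
$\varepsilon_{\nu+1}\le 1/(4b_\nu Q_\nu)\le\varepsilon_\nu/2$ for $\nu\ge1$. So the series converge, and
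\begin{equation}\label{tail}
\sum_{k>\nu}\varepsilon_k\le2\varepsilon_{\nu+1}\le\frac1{2b_\nu Q_\nu}\qquad(\nu\ge1).
\end{equation}

In Sections 3 and 4 we consider a sum
$$
\zeta=\sum_{k\ge1}j_k\varepsilon_k
$$
with bounded integer coefficients $j_k$.

\section{Reduction to one fraction}

{\bf Lemma 2.}\,\,{\it
Let $\nu\ge1$. Suppose that $j_\nu\neq0$ and that $|j_k|<b_\nu$ for all $k$. Then
$$
\|\zeta\|\ge\frac{\|j_\nu t_\nu\|}{2Q_{\nu-1}}>0.
$$}

Proof. For $k<\nu$ the number $Q_{\nu-1}\varepsilon_k$ is an integer. Therefore
$$
Q_{\nu-1}\zeta\equiv j_\nu t_\nu+R\pmod 1,\qquad
R=Q_{\nu-1}\sum_{k>\nu}j_k\varepsilon_k .
$$
Since $Q_{\nu-1}|j_k|<Q_\nu$, inequality (\ref{tail}) gives $|R|\le1/(2b_\nu)$. On the other hand $\|j_\nu t_\nu\|\ge1/b_\nu$, because $a_\nu/b_\nu$ is reduced and $0<|j_\nu|<b_\nu$. Thus
$$
Q_{\nu-1}\|\zeta\|\ge\|Q_{\nu-1}\zeta\|\ge\|j_\nu t_\nu\|-|R|\ge\tfrac12\|j_\nu t_\nu\|>0.\quad\Box
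$$

\section{Sums with positive coefficients}

{\bf Lemma 3.}\,\,{\it
Suppose that $M\ge1$ and that $M\le j_k\le2M$ for all $k$. Then
$$
\|\zeta\|\ge\frac1{96\,\psi(M)M^\phi}.
$$}

Proof. Choose $\nu\ge1$ with $b_{\nu-1}\le2M<b_\nu$. Lemma 2 applies with this $\nu$. Write $j=j_\nu$, $t=t_\nu$, $N=N_\nu$ and $Q=Q_{\nu-1}$.

\medskip
{\it Case 1: $j>N/2$.} Here $M\ge j/2>N/4\ge Q^\phi$, so $Q\le M^{1/\phi}=M^{\phi-1}$. Lemma 2 and (ii) give
$$
\|\zeta\|\ge\frac1{6jQ}\ge\frac1{12MQ}\ge\frac1{12M^\phi}.
$$

{\it Case 2: $j\le N/2$.} By (i) we have $0<jt\le1/2$, so $\|jt\|=jt\ge M/(N+1)$. As $N+1\le6Q^\phi$, Lemma 2 gives
\begin{equation}\label{small}
\|\zeta\|\ge\frac{M}{12Q^{\phi+1}}.
\end{equation}
If $\nu=1$, then $Q=1$ and we are done. If $\nu\ge2$, then $Q=b_{\nu-1}Q_{\nu-2}\le2MQ_{\nu-2}$, while
$Q_{\nu-2}^3\le\psi(b_{\nu-1}/2)\le\psi(M)$ by (\ref{b}). Since $\phi+1<3$, we obtain
$$
Q^{\phi+1}\le8\,\psi(M)M^{\phi+1},
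$$
and the lemma follows from (\ref{small}). $\Box$

\section{Proof of Theorem 1}

Take $\alpha_1,\alpha_2$ from (\ref{alpha}), and let $(m_1,m_2)$ be any non-zero integer vector. Then
$$
m_1\alpha_1+m_2\alpha_2=\sum_{k\ge1}j_k\varepsilon_k,\qquad
j_k=\begin{cases}2m_1+m_2&\text{for odd }k,\\ m_1+2m_2&\text{for even }k.\end{cases}
$$
At least one of the two values of $j_k$ is non-zero, and $b_\nu\to\infty$. So Lemma 2 applies for some large $\nu$ and shows that $m_1\alpha_1+m_2\alpha_2\notin\mathbb{Z}$. Hence $1,\alpha_1,\alpha_2$ are linearly independent over $\mathbb{Z}$.

If moreover $m_1,m_2\ge0$ and $M=m_1+m_2$, then $M\le j_k\le2M$ for all $k$, and Lemma 3 gives the required inequality. $\Box$

\vskip+0.4cm
{\bf Remark.} Theorem 1 holds for any number $d\ge2$ of variables, with $M=m_1+\dots+m_d$ and the same constant. Put
$$
\alpha_i=\sum_{k\ge1}\varepsilon_k+\sum_{k\ge1,\ k\equiv i\ ({\rm mod}\ d)}\varepsilon_k,\qquad 1\le i\le d.
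$$
Then $j_k=M+m_i$ for $k\equiv i\pmod d$. These $d$ values add up to $(d+1)M$, so they all vanish only if every $m_i$ does. They lie in $[M,2M]$ when all $m_i\ge0$. So the proof above applies unchanged. That the exponent $\phi$ is optimal for every $d$ was shown by Champagne; see \cite[Section 1]{CR}.

\section{Proof of Lemma 1}

Define
$$
(p_0,q_0)=(0,1),\quad(p_1,q_1)=(1,N),\quad
(p_{i+1},q_{i+1})=(p_i,q_i)+(p_{i-1},q_{i-1}).
$$
The $q_i$ increase strictly, and $p_{i+1}q_i-p_iq_{i+1}=\pm1$. Fix any $n\ge1$ and put $t=p_n/q_n$. This is a reduced fraction with denominator $b=q_n$.

The numbers $\delta_i=q_it-p_i$ satisfy $\delta_n=0$ and $\delta_{i-1}=\delta_{i+1}-\delta_i$. By downward induction,
\begin{equation}\label{delta}
\delta_i\delta_{i+1}\le0,\qquad|\delta_{i+1}|\le|\delta_i|\qquad(0\le i<n).
\end{equation}
For $i=0$ this says that $0\le1-Nt\le t$, which is (i).

Now let $N/2<j<q_n$, and choose $i$ with $0\le i<n$ and $q_i\le j<q_{i+1}$. Then $q_{i+1}\le2j$, because $q_1=N<2j$ and $q_{i+1}\le2q_i$ for $i\ge1$. Hence
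$$
1=|q_{i+1}\delta_i-q_i\delta_{i+1}|\le(q_{i+1}+q_i)|\delta_i|\le3j|\delta_i|.
$$
Given $h\in\mathbb{Z}$, write $(h,j)=\lambda(p_i,q_i)+\mu(p_{i+1},q_{i+1})$ with integers $\lambda,\mu$. From $0<j<q_{i+1}$ we get $\lambda\ne0$ and $\lambda\mu\le0$. So by (\ref{delta})
$$
|jt-h|=|\lambda\delta_i+\mu\delta_{i+1}|=|\lambda\delta_i|+|\mu\delta_{i+1}|\ge|\delta_i|\ge\frac1{3j}.
$$
This proves (ii). $\Box$

\end{document}
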